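\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pa}{\partial}
\newcommand{\paT}{\partial_{\mathrm{T}}}
\newcommand{\rH}{\tilde H^*}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}
\title[Cantor sets as join factors of CAT(0) boundaries]{CAT(0) spaces whose boundary has a Cantor set as a join factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group act geometrically on a proper CAT(0) space $X$. We prove that if the visual boundary of $X$ is homeomorphic to the join of a Cantor set with an arbitrary compactum, then this join comes from a product decomposition of a quasi-dense convex subspace. Hence the join of any number of Cantor sets is Tits rigid, and so is its suspension. A CAT(0) group has the join of $n$ Cantor sets as a boundary exactly when it virtually acts geometrically on a product of $n$ bushy trees. We also prove the splitting for a class of joins that includes all joins of Sierpi\'nski carpets and Menger compacta.
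\end{abstract}
\maketitle

\section{Introduction}

The visual boundary of a product of proper CAT(0) spaces is the join of the boundaries of the factors. The converse fails even in the presence of a geometric (proper, cocompact, isometric) group action, since the hyperbolic plane has boundary $S^0*S^0$. It is known to hold for a few particular joins. Ruane \cite{Ru} proved it for the suspension of a Cantor set. Chao \cite{Ch} proved it for the join of two Cantor sets, provided that the group contains $\Z^2$. Chao and Swenson \cite{CS} removed this proviso and also treated the suspension of that join. They call a compactum \emph{Tits rigid} if any two CAT(0) group boundaries homeomorphic to it are related by a homeomorphism which is also a Tits isometry. As the next cases to consider they propose the $n$-fold joins of Cantor sets and their suspensions. We settle these cases, and we allow one join factor to be arbitrary.

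Throughout, a compactum is a compact metrizable space, and $G$ is a group acting geometrically on a proper CAT(0) space $X$.

\begin{theorem}\label{main1}
Suppose that $\pa X$ is homeomorphic to $C_1*\dots*C_n*Z$, where $n\ge1$, the $C_i$ are Cantor sets, and $Z$ is any compactum, possibly empty. Then $X$ has a $G$-invariant quasi-dense closed convex subspace which splits isometrically as
\[X_1\times\dots\times X_n\times X_0,\qquad \pa X_i\cong C_i\ \ (1\le i\le n),\qquad \pa X_0\cong Z.\]
In particular $\paT X$ is the spherical join of $\paT X_0$ and $n$ uncountable discrete sets. If $X$ is geodesically complete, the subspace is $X$ itself.
\end{theorem}

The next result describes the group. Unlike its counterpart for two factors in \cite{Ch}, it does not require geodesic completeness.

\begin{theorem}\label{main2}
In the situation of Theorem \ref{main1}, a finite index subgroup of $G$ acts geometrically on $T_1\times\dots\times T_n\times X_0$ for some bounded valence bushy trees $T_i$, and $X_0$ itself admits a geometric action. Moreover, $\pa X$ is homeomorphic to the join of $n$ Cantor sets if and only if a finite index subgroup of $G$ acts geometrically on a product of $n$ bounded valence bushy trees.
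\end{theorem}

The ``if'' in the last sentence is due to Jankiewicz, Karrer, Ruane and Sathaye \cite{JKRS}.

\begin{corollary}\label{rigid}
If $Z$ is Tits rigid, then so is its join with a Cantor set. For $n\ge1$ and $k\ge-1$, the join of $S^k$ with $n$ Cantor sets is Tits rigid if and only if $k\le0$. (Here $S^{-1}=\varnothing$.)
\end{corollary}

The Cantor sets can be replaced by many other spaces, under a restriction on $Z$. Let $\rH$ denote reduced \v Cech cohomology with coefficients in a fixed field $\F$. A closed subset of a compactum $Y$ is \emph{essential} if some class in $\rH(Y)$ has nonzero restriction to it. A \emph{pole} of $Y$ is a point lying in every essential subset. We call $Y\ne\varnothing$ \emph{locally essential} if for every nonempty open $W\subset Y$ some class vanishes on $Y\setminus W$ but not on some closed subset of $W$. The Cantor set, the Sierpi\'nski carpet and the Menger compacta are locally essential, and joins of locally essential spaces have no poles (Remark \ref{examples}).

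\begin{theorem}\label{main3}
Suppose that $\pa X$ is homeomorphic to $A_1*\dots*A_n*Z$, where $n\ge 1$, each $A_i$ is locally essential, and $Z$ is a compactum without poles, possibly empty. Then $X$ has a $G$-invariant quasi-dense closed convex subspace $X_1\times\dots\times X_n\times X_0$ with $\pa X_i\cong A_i$ for $1\le i\le n$ and $\pa X_0\cong Z$. If $X$ is geodesically complete, the subspace is $X$ itself.
\end{theorem}

\begin{remark}
One would like to know that $\paT X$ is a spherical join whenever $\pa X$ is a nontrivial topological join and is not a homology sphere. We do not prove this. For example, our theorems do not cover the join of a Menger curve with a circle.

Stadler \cite{St} has proved the rank rigidity conjecture for spaces without $3$-flats. We make no use of rank rigidity. Our main geometric tools are the $\pi$-convergence theorem of Papasoglu and Swenson \cite{PS} and a splitting criterion of Ricks \cite{Ri}. The new step is to combine them with the cohomology of the boundary, which detects the join factors and also controls the dynamics on them.
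\end{remark}

\section{Preliminaries}

Our general reference is \cite{BH}. Topological terms on $\pa X$ refer to the cone topology, and metric terms refer to the angular metric $\angle$. This metric is complete, CAT(1), and lower semicontinuous in the cone topology. The \emph{radius} of a nonempty set $M\subset\pa X$ is
\[\rad M=\inf_{y\in\pa X}\ \sup_{m\in M}\angle(y,m).\]
A set of radius less than $\pi/2$ has a unique center \cite[II.2.7]{BH}. We write $o$ for a base point and $b_z$ for the Busemann function of $z\in\pa X$ vanishing at $o$. For a ray $r$ with endpoint $y$ we have \cite[\S3.1]{KLM}
\begin{equation}\label{slope}
\lim_{t\to\infty}b_z(r(t))/t=-\cos\angle(z,y).
\end{equation}
Both $\pa X$ and $\paT X$ have finite dimension \cite{Sw,Kl}.

The first two lemmas hold in any proper CAT(0) space. The first is a form of $\pi$-convergence \cite{PS}.

\begin{lemma}\label{pi}
Let $h_i$ be isometries with $h_io\to x\in\pa X$ and $h_i^{-1}o\to y\in\pa X$. If $z_i\to z$ and $h_iz_i\to z'$ in $\pa X$, then $\angle(z,y)+\angle(z',x)\le\pi$.
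\end{lemma}
\begin{proof}
The function $b_{z_i}$ is convex on $[o,h_i^{-1}o]$. So its increment over the first $t$ units of this segment is at most its increment over the last $t$ units. Apply $h_i$ to the latter and let $i\to\infty$. This gives $b_z(r_y(t))\le-b_{z'}(r_x(t))$, where $r_y,r_x$ are the rays from $o$ to $y,x$. Now divide by $t$ and use \eqref{slope}.
\end{proof}

The second says that cohomology classes can be moved close to any limit point. This idea appears in Bestvina's work \cite{Be}.

\begin{lemma}\label{contract}
Let $h_i$ be isometries with $h_io\to x\in\pa X$, let $W\subset \pa X$ be an open neighborhood of $x$, and let $v\in\rH(\pa X)$. Then $v$ vanishes on $h_i^{-1}(\pa X\setminus W)$ for all large $i$.
\end{lemma}
\begin{proof}
Put $\bar X=X\cup\pa X$. By continuity of \v Cech cohomology, $v$ extends over $\bar X\setminus B(o,R)$ for some open ball $B(o,R)$. We may assume $W\ne\pa X$. Let $K\subset\bar X$ be the union of the closed rays from $o$ to points of $\pa X\setminus W$. It is compact and contractible and does not contain $x$, so it misses $h_iB(o,R)$ for large $i$. Then $h_i^{-1}K$ is a contractible subset of $\bar X\setminus B(o,R)$ containing $h_i^{-1}(\pa X\setminus W)$.
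\end{proof}

An isometric action on a CAT(0) space is \emph{minimal} if it preserves no nonempty proper closed convex subset.

\begin{theorem}[Ricks \cite{Ri}]\label{ricks}
Let a group act minimally, and without a fixed point at infinity, on a proper CAT(0) space with finite-dimensional Tits boundary. If it preserves a nonempty subset of the boundary of radius at most $\pi/2$, then the space is a nontrivial product.
\end{theorem}

By cocompactness, $G$ acts minimally on some quasi-dense closed convex subspace, which is all of $X$ when $X$ is geodesically complete. From now on we replace $X$ by this subspace. By Caprace and Monod \cite[Proposition 1.5 and Theorem 1.9]{CM}, no proper closed convex subset of $X$ has boundary $\pa X$, and there is a splitting
\begin{equation}\label{derham}
X=\R^k\times X^1\times\dots\times X^r
\end{equation}
with each $X^j$ irreducible, unbounded and not a line. Every isometry preserves this splitting up to permuting the $X^j$.

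\begin{lemma}\label{radius}
Let $G'<G$ have finite index and preserve each factor in \eqref{derham}. Then every nonempty $G'$-invariant subset of $\pa X^j$ has radius greater than $\pi/2$ in $\pa X^j$.
\end{lemma}
\begin{proof}
A nonempty $G'$-invariant closed convex set is quasi-dense, so it has full boundary and equals $X$. Thus $G'$ acts minimally on $X$, and hence on $X^j$. By Theorem \ref{ricks} it remains to check the known fact that any $x\in\pa X$ fixed by $G'$ lies in $\pa\R^k$.

Choose $g_i\in G'$ with $g_io\to x$ within bounded distance of a ray. Each member $s$ of a finite generating set has bounded displacement along this ray. By properness we may therefore assume that $g_i^{-1}sg_i$ is independent of $i$ for each $s$. Then the elements $g_ig_1^{-1}$ are central. By minimality their displacement functions are constant, so they are translations of $\R^k$ \cite[II.6.15]{BH}. Since $g_ig_1^{-1}o\to x$, we get $x\in\pa\R^k$.
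\end{proof}

\section{Join factors of a compactum}

In this section we show that a locally essential join factor is almost canonical. For a compactum $Y$, let $OY$ be the open cone on $Y$, with vertex $0$. We regard $Y$ as a subset of $OY$, and put $O\varnothing=\{0\}$. There is an identification $O(Y'*Y'')=OY'\times OY''$ respecting rays.

For open $U\subset OY$, let $V(U)$ be the image of $H^*_c(U)\to H^*_c(OY)$, with coefficients in $\F$. If $U$ contains $0$, this is all of $H_c^*(OY)$. If $Y\neq\varnothing$, then $H_c^*(OY)$ is $\rH(Y)$ with degrees shifted by one. For open $W\subset Y$ and an open interval $J\subset(0,\infty)$, the subspace $V(W\times J)$ then consists of the classes vanishing on $Y\setminus W$. The K\"unneth formula gives
\begin{equation}\label{kunneth}
V(U'\times U'')=V(U')\otimes V(U'').
\end{equation}

Call $Y$ \emph{full} if $V(U)\ne0$ for every nonempty open $U\subset OY$. Join factors of a full compactum are full, by \eqref{kunneth}. By Lemma \ref{contract} and cocompactness, $\pa X$ is full as soon as $\rH(\pa X)\ne0$.

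For $x,y\in OY$, write $x\preceq y$ if for every neighborhood $U$ of $x$ there is a neighborhood $U'$ of $y$ with $V(U')\subset V(U)$. This is a preorder preserved by $\Homeo(Y)$. Let $\sim$ be the associated equivalence relation. We have $0\preceq y$ for all $y$, and nonzero points on the same ray are equivalent. A point $x\in Y$ is a pole exactly when $x\sim0$. An inclusion between tensor products of nonzero subspaces holds if and only if it holds in each factor. So if $Y=Y'*Y''$ is full, \eqref{kunneth} gives
\begin{equation}\label{product}
(x',x'')\preceq(y',y'')\iff x'\preceq y'\text{ and }x''\preceq y''.
\end{equation}

\begin{remark}\label{examples}
Suppose that $\dim Y=d$ and every nonempty open $W\subset Y$ contains a $d$-sphere $Q$. Then $H^d_c(W)\to H^d(Q)$ is onto, so $Y$ is locally essential over every field. This covers the Cantor set, the Sierpi\'nski carpet and the Menger compacta. A locally essential space has two disjoint essential subsets, so it has no pole. A join of essential subsets is essential by the K\"unneth formula, so a join of spaces without poles has no pole.
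\end{remark}

For the rest of the section, let $Y=A*B$ be full and finite-dimensional, with $A$ locally essential. Let $a\ne a'$ be points of $A$, and take disjoint neighborhoods of them in $A$. Every smaller neighborhood $W$ of $a'$ carries a class which vanishes on $A\setminus W$ and is nonzero on a closed subset of $W$. This class does not vanish off the neighborhood of $a$. Thus $a\not\preceq a'$. As $A$ has at least two points, also $a\not\preceq0$.

Define the \emph{label} $\varphi(y)\in A$ of a point $y\in OY\setminus OB$ to be the direction of its $OA$-coordinate. By \eqref{product}:
\begin{itemize}
\item if $y\notin OB$, then $\varphi(y)$ is the only $a\in A$ with $a\preceq y$;
\item if $y\in OB$, there is no $a\in A$ with $a\preceq y$;
\item if $x\preceq a\in A$, then $x\sim a$ or $x\sim0$.
\end{itemize}
Let $\cA$ be the set of equivalence classes of the points of $A$. It determines $B$ and the fibers of $\varphi$. So a homeomorphism $h$ of $Y$ which preserves $\cA$ also preserves $B$. It acts on the set of labels by the homeomorphism $a\mapsto\varphi(h(a))$, and $\varphi$ is equivariant for this action.

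The next lemma is modelled on the refinement property for direct products of ordered sets \cite{Ha}.

\begin{lemma}\label{refine}
Let $Y=Y_1*\dots*Y_s$ be another join decomposition. There is an index $j$ such that every point of $A$ is equivalent to a point of $OY_j$. Whether $y\in OY$ has a label, and which label it has, depends only on the $OY_j$-coordinate of $y$.
\end{lemma}
\begin{proof}
Regard the coordinates of $a\in A$ as points of $OY$. Each is $\preceq a$, so each is equivalent to $a$ or to $0$. They are not all equivalent to $0$, since $a\not\sim0$. Hence $a$ is equivalent to a point of some $OY_j$.

Suppose that $a\sim x\in OY_j$ and $a'\sim x'\in OY_l$, where $a,a'\in A$ and $j\ne l$. The point with coordinates $x$, $x'$ and $0$ elsewhere lies above both $a$ and $a'$, so $a=a'$. Then $x\preceq x'$, and \eqref{product} gives $x\sim0$, which is false. So one index $j$ serves for all of $A$. Finally, if $a\sim x\in OY_j$, then by \eqref{product} the condition $x\preceq y$ involves only the $OY_j$-coordinate of $y$.
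\end{proof}

\begin{lemma}\label{finite}
The stabilizer of $\cA$ has finite index in $\Homeo(Y)$.
\end{lemma}
\begin{proof}
Let $h\in\Homeo(Y)$ and apply Lemma \ref{refine} to $Y=hA*hB$. If it selects $hA$, then $\cA\subset h\cA$. With the two decompositions exchanged it must then select $A$, because no point of $A$ is equivalent to a point of $OB$. Hence $h\cA=\cA$. So if $h\cA\ne\cA$, membership in $OB$ depends only on the $O(hB)$-coordinate.

Now suppose that $h_1\cA,\dots,h_s\cA$ are distinct. Put $Z_j=\bigcap_{i>j}h_iB$ for $0\le j<s$, and $Z_s=Y$. By the previous paragraph, applied to each pair of translates, membership in $OZ_j$ depends only on the $O(h_jB)$-coordinate in $O(h_jA)\times O(h_jB)$. Therefore
\[Z_j=h_jA*(Z_j\cap h_jB)=h_jA*Z_{j-1}\qquad(1\le j\le s).\]
By induction $Z_j$ contains a $(j-1)$-simplex, so $s\le\dim Y+1$.
\end{proof}

\section{Main result}

Theorems \ref{main1} and \ref{main3} will follow from this statement about a single join factor.

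\begin{proposition}\label{one}
Let $\pa X=A*B$. Assume that
\begin{enumerate}
\item[(a)] $A$ is a Cantor set, or
\item[(b)] $A$ is locally essential and $B$ has no pole.
\end{enumerate}
Then $X=X'\times X''$, where $X'$ is one of the factors $X^j$ in \eqref{derham}, $\pa X'\cong A$, and $\pa X''=B$.
\end{proposition}

In case (b) we have $\rH(\pa X)\ne0$ by the K\"unneth formula. In case (a) we are free to choose $\F$. Geoghegan and Ontaneda \cite{GO} showed that the boundary of an unbounded proper cocompact CAT(0) space has nonzero reduced integral \v Cech cohomology. By universal coefficients, $\rH(\pa X)\ne0$ for some prime field $\F$. So in both cases $\pa X$ is full, and Section 3 applies.

Apply Lemma \ref{refine} to the join decomposition of $\pa X$ given by \eqref{derham}. Every point of a sphere is a pole, so the lemma does not select $\pa\R^k$. Let $X'$ be the factor it selects, and let $X''$ be the product of the others. Put $B'=B\cap\pa X'$, so that $B=B'*\pa X''$. The main task is to show that $B'$ is empty.

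By Lemma \ref{finite}, some finite index subgroup $G'<G$ preserves $\cA$ and each factor in \eqref{derham}. Its image $H$ in $\Isom(X')$ acts cocompactly on $X'$. Let $h\in H$ act on $X$ as $h\times\mathrm{id}$. This map preserves $\cA$, because each class in $\cA$ has a representative in $O\pa X'$, where the map agrees with an element of $G'$. So $H$ preserves $B'$ and acts on the labels; we write this action as $a\mapsto ha$. The map $\varphi\colon\pa X'\setminus B'\to A$ is continuous, surjective and equivariant.

Until the end of the proof we work in $X'$, with a base point $o\in X'$. By Lemma \ref{radius},
\begin{equation}\label{big}
\rad M>\pi/2\quad\text{for every nonempty $H$-invariant }M\subset\pa X'.
\end{equation}
For $a\in A$ define the \emph{page} $P_a=(a*B)\cap\pa X'$. It is closed, and consists of $B'$ and the points of $\pa X'$ with label $a$. We have:
\begin{equation}\label{pages}
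\text{if $a_i\to a$, every point of $P_a$ is a limit of points $z_i\in P_{a_i}\setminus B'$.}
\end{equation}
Indeed, the corresponding statement is clear in $A*B$, and projection to $O\pa X'$ is continuous and does not change labels.

\begin{lemma}\label{dyn}
Let $h_i\in H$ satisfy $h_io\to x\in\pa X'\setminus B'$. Let $u\in\rH(A)$, and let $Q_i\subset A$ be closed sets on each of which $u$ is nonzero. Then there are $a_i\in Q_i$ with $h_ia_i\to\varphi(x)$.
\end{lemma}
\begin{proof}
Choose $0\ne w\in H^*_c(OB)$. The class $u\otimes w\in\rH(\pa X)$ is nonzero on each $Q_i*B$. Let $W\subset\pa X\setminus B$ be an open neighborhood of $x$. By Lemma \ref{contract}, applied to the isometries $h_i\times\mathrm{id}$, the set $h_i(Q_i*B)$ meets $W$ for large $i$. Thus $h_iQ_i$ meets $\varphi(W)$. Now let $W$ shrink to $x$.
\end{proof}

\begin{lemma}\label{caseb}
In case (b), $B'$ is empty.
\end{lemma}
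\begin{proof}
Since $B$ has no pole, the equivalence class of $a\in A$ is just the open ray through $a$. So $A$ is an $H$-invariant subset of $\pa X'$, and the action on it is the action on labels.

Fix $a\in A$ and let $x\in P_a\setminus B'$. Choose $h_i\in H$ with $h_io\to x$ and $h_i^{-1}o\to y$. By \eqref{big} and lower semicontinuity, $\{a'\in A:\angle(a',y)>\pi/2\}$ is nonempty and open in $A$. It therefore contains an essential subset $Q$ of $A$. Lemma \ref{dyn} gives $a_i\in Q$ with $h_ia_i\to a$, and we may assume that $a_i\to a'\in Q$. By Lemma \ref{pi},
\[\angle(a,x)\le\pi-\angle(a',y)<\pi/2.\]
By \eqref{pages}, every point of $B'$ is a limit of such points $x$, so it lies within $\pi/2$ of $a$. Hence $B'=\varnothing$ by \eqref{big}.
\end{proof}

In case (a) the set $A$ need not be invariant. If $B$ is a circle, for instance, each $a*B$ is a disc with no distinguished center. We will construct a substitute for the point $a$ in the preceding proof. For the next four lemmas, $A=C$ is a Cantor set. For $\Gamma\subset\pa X'\times C$ we write $\Gamma_c=\{m:(m,c)\in\Gamma\}$. A nonempty closed invariant set is \emph{minimal} if it contains no smaller such set.

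\begin{lemma}\label{gamma}
There is a minimal closed $H$-invariant set $\Gamma\subset\pa X'\times C$ such that $\angle(m,z)<\pi$ whenever $(m,c)\in\Gamma$ and $z\in P_c$.
\end{lemma}
\begin{proof}
Choose $y\in\pa X'\setminus B'$ and a label $e\ne\varphi(y)$. The closed set $P_e$ has some distance $\varepsilon>0$ from $y$. The set
\[\{(m,c):\angle(m,z)\le\pi-\varepsilon\text{ for all }z\in P_c\}\]
is invariant, and it is closed by \eqref{pages}. We only need to see that it is nonempty. Choose $h_i\in H$ with $h_i^{-1}o\to y$, $h_io\to m$ and $h_ie\to c$. By \eqref{pages}, each $z\in P_c$ is a limit of points $h_iz_i$ with $z_i\in P_e$. A subsequence of $(z_i)$ converges in $P_e$, so Lemma \ref{pi} gives $\angle(m,z)\le\pi-\varepsilon$.
\end{proof}

The first step of the next proof is a version of the pulling argument of Guralnik and Swenson \cite{GS}.

\begin{lemma}\label{small}
Some nonempty fiber $\Gamma_c$ has radius less than $\pi/2$.
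\end{lemma}
\begin{proof}
Let $d-1$ be the geometric dimension of $\paT X'$. By \cite[Theorem C]{Kl} there are isometric embeddings $\psi\colon\R^d\to X'$. For a unit vector $s$, let $\psi[s]\in\pa X'$ be the endpoint of the ray $t\mapsto\psi(ts)$. Since these endpoints form a round sphere of top dimension, every point of $\pa X'$ is at angle $\pi$ from one of them \cite[Lemma 3.1]{BL}.

Consider the space of pairs $(\psi,c)$ with $\Gamma_c\ne\varnothing$. The group $H$ acts on it cocompactly, and $\R^d$ acts by translating the argument of $\psi$. Let $\Lambda$ be a minimal closed $(H\times\R^d)$-invariant subset. For each unit vector $s$, the condition $\psi[s]\in\Gamma_c$ is closed and invariant. So the compact set
\[S=\{s\in S^{d-1}:\psi[s]\in\Gamma_c\}\]
is the same for all $(\psi,c)\in\Lambda$. Fix one such pair.

\emph{Step 1. For every $m\in\Gamma_c$ and every unit vector $w$, there is $s\in S$ with $\langle s,w\rangle=\cos\angle(m,\psi[w])$.}

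The function $f=b_m\circ\psi$ is convex and $1$-Lipschitz. So is $f_\infty(p)=\lim_{t\to\infty}f(tp)/t$, and $f_\infty(w)=-\cos\angle(m,\psi[w])$ by \eqref{slope}. By compactness of $S$, it suffices to treat the dense set of $w$ at which $f_\infty$ is differentiable. Put $s=-\nabla f_\infty(w)$. Then $|s|\le1$, and $\langle s,w\rangle=-f_\infty(w)$ by homogeneity. As $t\to\infty$, the subgradients of $f$ at $tw+p$ converge to $-s$, uniformly for bounded $p$ \cite[Theorem 24.5]{Ro}. Hence
\[f(tw+p)-f(tw)\longrightarrow-\langle s,p\rangle .\]
Choose $t_i\to\infty$ and $h_i\in H$ such that $h_i\psi(t_iw+\cdot)\to\psi'$, $h_ic\to c'$ and $h_im\to m'$. Then $(\psi',c')\in\Lambda$ and $m'\in\Gamma_{c'}$, and $b_{m'}\circ\psi'$ is affine with gradient $-s$. So $\cos\angle(m',\psi'[w'])=\langle s,w'\rangle$ for all unit vectors $w'$. One of these angles is $\pi$, which forces $|s|=1$. Taking $w'=s$ gives $m'=\psi'[s]$, so $s\in S$.

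\emph{Step 2. The origin is not in the convex hull of $S$.}

Suppose that $\lambda_1s_1+\dots+\lambda_ls_l=0$ with $s_j\in S$ and $\lambda_j>0$. We follow a label around large closed polygons in the flat. Take $o=\psi(0)$, and for $i\ge1$ and $0\le j\le l$ put
\[p^i_j=i(\lambda_1s_1+\dots+\lambda_js_j),\]
so that $p_0^i=p_l^i=0$. Choose $h^i_j\in H$ taking $\psi(p^i_j)$ into a fixed ball, with $h^i_0=h^i_l=1$. Along a subsequence of $i$, for each $j$ we have
\[h^i_j\psi(p^i_j+\cdot)\to\psi_j,\qquad h^i_jc\to c_j,\qquad(\psi_j,c_j)\in\Lambda .\]
For $j\ge1$ let $y_j=\psi_j[-s_j]$. This point is at angle $\pi$ from $\psi_j[s_j]\in\Gamma_{c_j}$. By Lemma \ref{gamma}, $y_j\notin P_{c_j}$. In other words $y_j\notin B'$ and $\varphi(y_j)\ne c_j$. The elements $g^i_j=h^i_j(h^i_{j-1})^{-1}$ satisfy $g^i_jo\to y_j$, because $g^i_jo$ stays within bounded distance of $h^i_j\psi(p^i_j-i\lambda_js_j)$.

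Let $e\ne c$ be any label. We claim that $h^i_je\to\varphi(y_j)$ for $1\le j\le l$. By induction, $h^i_{j-1}e$ converges to a label other than $c_{j-1}$; for $j=1$ this is just $e\neq c$. So the indicator function of a suitable clopen subset of $C$ defines a class which is nonzero on $Q_i=\{h^i_{j-1}e,\,h^i_{j-1}c\}$ for all large $i$. By Lemma \ref{dyn}, the distance from $\varphi(y_j)$ to $g^i_jQ_i=\{h^i_je,\,h^i_jc\}$ tends to zero. Since $h^i_jc\to c_j\ne\varphi(y_j)$, the claim follows.

For $j=l$ the claim says that $e=\varphi(y_l)$ for every $e\ne c$. This is absurd.

By Step 2 there are a unit vector $w$ and $\delta>0$ with $\langle s,w\rangle\ge\delta$ for all $s\in S$. By Step 1, $\Gamma_c$ lies within $\arccos\delta<\pi/2$ of $\psi[w]$.
\end{proof}

\begin{lemma}\label{single}
There are a minimal closed $H$-invariant set $\Delta\subset\pa X'\times C$, projecting onto $C$, and a label $c_0$ such that $\Delta_{c_0}$ is a single point.
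\end{lemma}
\begin{proof}
The projection of $\Gamma$ to $C$ is not a single point, for otherwise the fiber in Lemma \ref{small} would be invariant, contrary to \eqref{big}. Lemma \ref{dyn}, applied to two points of this projection, shows that the projection is all of $C$. Since $\Gamma$ is minimal, every $H$-orbit in $C$ is dense.

The map $c\mapsto\Gamma_c$ is upper semicontinuous. By Fort's theorem \cite{Fo} it is continuous at some label $c_0$, for the Hausdorff topology on closed sets. Thus whenever $h_ic\to c_0$, every point of $\Gamma_{c_0}$ is a limit of points of $h_i\Gamma_c$. By lower semicontinuity we obtain:
\begin{quote}
if $\Gamma_c$ lies within $\rho$ of $m$, and $h_i(m,c)\to(m',c_0)$, then $\Gamma_{c_0}$ lies within $\rho$ of $m'$.
\end{quote}
Taking $c$ from Lemma \ref{small}, we see that $\rad\Gamma_{c_0}<\pi/2$. Let $m_0$ be the unique center of $\Gamma_{c_0}$. Taking $(m,c)=(m_0,c_0)$ and $\rho=\rad\Gamma_{c_0}$, we see that the orbit closure of $(m_0,c_0)$ has only the point $m_0$ over $c_0$. Let $\Delta$ be a minimal subset of this orbit closure. It projects onto $C$, so $\Delta_{c_0}=\{m_0\}$.
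\end{proof}

\begin{lemma}\label{casea}
In case (a), $B'$ is empty.
\end{lemma}
\begin{proof}
Let $\Delta_{c_0}=\{m_0\}$ as above, and let $x\in P_{c_0}\setminus B'$. Choose $h_i\in H$ with $h_io\to x$ and $h_i^{-1}o\to y$. The set
\[U=\{(m,c)\in\Delta:\angle(m,y)>\pi/2\}\]
is open in $\Delta$. It is nonempty by \eqref{big}, applied to the projection of $\Delta$ to $\pa X'$. Since $\Delta$ is minimal, finitely many translates of $U$ cover it. So $U$ contains two pairs with different labels. By Lemma \ref{dyn}, one of these pairs, say $(m,c)$, satisfies $h_ic\to c_0$ along a subsequence. Then $h_im\to m_0$, because $\Delta$ is closed and $\Delta_{c_0}=\{m_0\}$. Lemma \ref{pi} gives
\[\angle(m_0,x)\le\pi-\angle(m,y)<\pi/2.\]
By \eqref{pages}, all of $B'$ lies within $\pi/2$ of $m_0$. Hence $B'=\varnothing$ by \eqref{big}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
Lemmas \ref{caseb} and \ref{casea} give $B=\pa X''$. So $\varphi\colon\pa X'\to A$ is a continuous surjection of compacta, and it remains to show that each fiber $P_a$ is a point. Consider the set of points of $\pa X$ with label $a$. In the decomposition $A*B$ it is homeomorphic to $OB$. In the decomposition $\pa X'*B$ it is homeomorphic to $P_a\times OB$. Hence $P_a$ is path connected. If it had two points it would contain an arc, and $[0,1]\times OB$ would embed in $OB$. This is impossible, since $OB$ has finite dimension and multiplying a compactum by an interval raises its dimension by one \cite{HW}.
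\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main3}]
Identify $\pa X$ with $A_1*\dots*A_n*Z$, where $A_i=C_i$ in Theorem \ref{main1}. Let $B_i$ be the join of all the factors except $A_i$. In Theorem \ref{main3} it has no pole, by Remark \ref{examples}. Proposition \ref{one} gives a factor $X_i$ of \eqref{derham} with $\pa X_i\cong A_i$, whose complementary factor has boundary $B_i$. The sets $B_i$ are distinct, so the factors $X_i$ are distinct. Let $X_0$ be the product of the remaining factors. Then $\pa X_0=\bigcap_iB_i=Z$.

The Tits boundary of a product is the spherical join of those of the factors \cite[II.9.11]{BH}. If $\pa X_i$ is a Cantor set, it contains no arc, so any two of its points are at angle $\pi$. This gives the description of $\paT X$ in Theorem \ref{main1}.
\end{proof}

\section{Some properties of the group}

We first recall why the factors with Cantor boundary are quasi-isometric to trees. The argument is that of \cite[Section 5]{Ch}, and as in \cite{JKRS} it does not need geodesic completeness.

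\begin{lemma}\label{tree}
A proper cocompact CAT(0) space $E$ whose boundary is a Cantor set is quasi-isometric to a bounded valence bushy tree.
\end{lemma}
\begin{proof}
The space $E$ contains no flat plane, so it is hyperbolic \cite[III.H.1.5]{BH}. Its boundary is totally disconnected, so distinct boundary points lie in distinct ends \cite[III.H.3.8]{BH}. By Manning's criterion \cite[Theorem 4.6]{Ma}, $E$ is quasi-isometric to a simplicial tree provided that, for some $R$, every path between two points passes within $R$ of their midpoint. Suppose there were no such $R$. After translating the midpoints into a fixed ball and passing to a limit, we would get a geodesic line with both endpoints in the same end, a contradiction.

Now take a maximal $1$-separated subset of $E$ and map it to vertices of the tree. The subtree spanned by the image is quasi-dense. It is a union of segments of bounded length joining the images of nearby points. Since $E$ is proper and cocompact, each vertex lies on a bounded number of these segments, so the subtree has bounded valence. It is bushy because $E$ is cocompact and has at least three ends.
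\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $G'<G$ have finite index and preserve each factor in \eqref{derham}. For $1\le i\le n$ it acts cocompactly on $X_i$, so by Lemma \ref{tree} it quasi-acts coboundedly on a bounded valence bushy tree. Mosher, Sageev and Whyte \cite[Theorem 1]{MSW} proved that such a quasi-action is quasiconjugate to an isometric action on a bounded valence bushy tree $T_i$. We obtain a coarsely $G'$-equivariant quasi-isometry from $X$ to the proper space $T_1\times\dots\times T_n\times X_0$. Hence $G'$ acts geometrically on this product. The stabilizer in $G'$ of a vertex of $T_1\times\dots\times T_n$ then acts geometrically on $X_0$.

If $Z$ is empty, $X_0$ is a point. This proves the ``only if'' in the last statement. The converse is \cite[Theorem 1.1]{JKRS}, which says that every CAT(0) boundary of a group acting geometrically on a product of $n$ bounded valence bushy trees is a join of $n$ Cantor sets.
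\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Let $C$ be a Cantor set. By Theorems \ref{main1} and \ref{main2}, a CAT(0) group boundary homeomorphic to $C*Z$ has the form $\pa X_1*\pa X_0$, both topologically and metrically. Here $\pa X_1$ is a Cantor set in which distinct points are at angle $\pi$, and $\pa X_0$ is a CAT(0) group boundary homeomorphic to $Z$. Given two such boundaries, join any homeomorphism between the first factors with a homeomorphism between the second factors which is a Tits isometry. The result is a homeomorphism and a Tits isometry. So $C*Z$ is Tits rigid if $Z$ is.

The spaces $S^{-1}$ and $S^0$ are Tits rigid, so the case $k\le0$ follows by induction on $n$. For $k\ge1$, let $T$ be the trivalent tree. The spaces $T^n\times\R^{k+1}$ and $T^n\times\mathbb H^{k+1}$ both admit geometric actions, and both have as boundary the join of $S^k$ with $n$ Cantor sets. Their Tits boundaries have dimensions $n+k$ and $n$, so they are not isometric.
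\end{proof}

\end{document}
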